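\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{paralist,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathrm{mod}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ZAinf}{\Z[A_\infty]}
\newcommand{\ZAdinf}{\Z[A_\infty^\infty]}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Zh}{\widehat{Z}_r}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomial parts of Auslander-Reiten components of arbitrary complexity for $G_rT$-modules}
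\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Drenkhahn proved that, in characteristic $p\geq 3$, a stable Auslander-Reiten component of complexity one of $\m G_rT$ or $\m B_rT$ contains only finitely many polynomial modules. We prove this for every complexity and every $p$, except for $B_1T$ in type $A_2$ and characteristic $2$, where we give a counterexample. We also show that every component of $\Gamma_s(G_rT)$ has type $\ZAinf$, unless its block is equivalent to a block of $(\SL_2)_1T$. For $G=\GL_n$, we deduce that a nonempty polynomial part is a single wing or, for $n=2$, possibly a square. We bound its size in terms of the degree. The bound is attained for $n=2$ and is optimal up to an additive constant for all $n$.
\end{abstract}

\section*{Introduction}
Let $G\subseteq\GL_n$ be a connected reductive group containing the scalar matrices, over an algebraically closed field $k$ of characteristic $p>0$. Let $T\subseteq B\subseteq G$ be a maximal torus and a Borel subgroup, and let $X\in\{G_rT,B_rT\}$. For $G=\GL_n$, the polynomial $G_rT$-modules are the modules over the infinitesimal Schur algebras of Doty, Nakano and Peters \cite{DNP}. In \cite{Dre} (see also \cite{DreT}), Drenkhahn studied the polynomial part of a component $\Theta$ of the stable Auslander-Reiten quiver $\Gamma_s(X)$, that is, the set of polynomial modules in $\Theta$. For $p\geq3$, he showed that it is finite if $\Theta$ has complexity one \cite[4.3]{Dre}. For $\GL_n$, he showed that it is a wing if $\Theta$ restricts to a homogeneous tube \cite[4.5]{Dre}. In higher complexity, his results cover the components of $\GL_2$ lying over components of type $\Z[\tilde A_{12}]$, and components satisfying additional conditions on resolutions or tensor factors \cite[3.11, 5.11, 6.2, 6.3]{Dre}.

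We show that the polynomial part of \emph{every} component is finite, unless $X=B_1T$, $p=2$ and $G$ has root system $A_2$ (Corollary \ref{cor:finite}). To describe it, one has to know which components occur. Farnsteiner \cite{Far} showed, under a restriction on $p$, that the components of $\Gamma_s(G_rT)$ have type $\ZAinf$, $\ZAdinf$ or $\Z[D_\infty]$; see also \cite[3.4]{FR}. We prove for all $p$ that $\Z[D_\infty]$ never occurs and that $\ZAdinf$ occurs only in blocks equivalent to those of $(\SL_2)_1T$ (Theorem \ref{thm:tree}). This is an analogue of Erdmann's theorem on wild blocks of finite groups \cite{Erd}. For $G=\GL_n$, it follows that a nonempty polynomial part of a component of $\Gamma_s(G_rT)$ is a wing of some quasi-length $m$, or else $n=2$ and it is an $m\times m$ square. In degree $d$, we obtain
\[
m\leq 1+\left\lceil \frac{\max(0,\,d-d_0)}{p}\right\rceil,\qquad d_0=(p^r-1)\binom n2
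\]
(Theorems \ref{thm:shape} and \ref{thm:bound}). For $n=2$ and $p\geq3$, equality is attained for all $r$ and $d$. For $n\geq 3$, we show that the largest value of $m$ is $d/p+O(1)$ as $d\to\infty$, but we do not determine it exactly.

Section 1 measures how the Auslander-Reiten translation moves weights, by restricting modules to subalgebras $k[u]\cong k[t]/(t^p)$. Invariants of components obtained from such restrictions have been studied in \cite{FarJ}, and in complexity one the movement of weights is the basis of \cite{Far} and \cite{Dre}. Section 2 proves finiteness.

In Section 3, we prove a maximum principle for the weights in a minimal projective resolution. It reflects the known fact that projective $G_rT$-modules behave like tilting modules, cf.\ \cite{BT}.

Section 4 determines the tree classes. We follow Erdmann's strategy of examining the cokernel of an irreducible map, which K\"ulshammer \cite{Kue} applied to small half quantum groups. The new step is to use baby Verma modules as test modules, whatever their complexity.

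Section 5 treats $\GL_n$. Section 6 shows that the exception to finiteness does occur and that the description by wings fails for $B_rT$.

Our general references are \cite{Jan} for algebraic groups and \cite{ARS} for Auslander-Reiten theory.

\section{$G_rT$-modules and root elements}
In Sections 1--4, $G$ is any connected reductive group, and all modules are finite-dimensional. Let $R$ be the root system, $R^+$ the set of roots of $B=U\rtimes T$, $\rho$ their half-sum and $U^-$ the opposite of $U$. The roots of $X$ are the elements of $R$ for $X=G_rT$ and those of $R^+$ for $X=B_rT$. We write $\supp(M)\subseteq X(T)$ for the set of weights of $M$, and $[\lambda]$ for the shift adding $\lambda$ to all weights.

The category $\m X$ is a Frobenius category with almost split sequences \cite[Section 1]{Dre}. Since $\Dist(G_r)$ and $\Dist(U_r)$ are symmetric algebras whose integrals have weights $0$ and $2(p^r-1)\rho$, its Auslander-Reiten translation is
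\[
\tau M\cong(\Omega^2M)[\nu],\qquad
\nu=\begin{cases}0& X=G_rT,\\ -2(p^r-1)\rho& X=B_rT,\end{cases}
\]
see \cite[7.2.2, 7.2.3]{Far}.

Let $e_\alpha^{(i)}$ be the divided powers of a root vector. The \emph{root elements} of $X$ are the elements $u_{\alpha,s}=e_\alpha^{(p^s)}$, where $\alpha$ is a root of $X$ and $0\leq s<r$. For $u=u_{\alpha,s}$ we have $k[u]\cong k[t]/(t^p)$, and projective $X$-modules are free over $k[u]$. For $M\in\m X$, put
\[
K_u(M)=(\ker u/\im u^{p-1})\oplus(\ker u^{p-1}/\im u),
\]
with the grading inherited from $M$. This is the Tate cohomology of $k[u]$ over one period. It vanishes iff $M$ is free over $k[u]$, and its weights are weights of $M$. A short exact sequence $0\to M'\to M\to M''\to0$ gives an exact triangle
\begin{equation}\label{eq:triangle}
K_u(M')\to K_u(M)\to K_u(M'')\to K_u(M'),
\end{equation}
whose first two maps preserve weights. On a non-free graded Jordan block of $u$, the operator $\Omega^2$ is the shift by $p^{s+1}\alpha$. Hence
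\begin{equation}\label{eq:drift}
K_u(\tau M)\cong K_u(M)[\delta_u],\qquad \delta_u=p^{s+1}\alpha+\nu .
\end{equation}

\begin{lemma}\label{lem:detect}
\begin{enumerate}[(1)]
\item If $K_u(M)=0$ for all root elements $u$, then $M$ is projective.
\item If $f$ is an irreducible map between non-projective indecomposable modules, then $K_u(f)$ is not bijective for some $u$.
\item We have $\delta_u\neq0$ for all $u$, unless $X=B_1T$, $p=2$ and $R$ has type $A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\alpha$, write $u_s=u_{\alpha,s}$ and use the grading by $\frac12\langle-,\alpha^\vee\rangle$, so that $\deg u_s=p^s$. Suppose inductively that $M$ is free over $\Lambda'=k[u_0,\dots,u_{s-1}]$, and put $\Lambda=\Lambda'\otimes k[u_s]$. As $M$ is free over both factors,
\[
\Tor_j^{k[u_s]}(k,k\otimes_{\Lambda'}M)\cong\Tor^\Lambda_j(k,M)\cong\Tor_j^{\Lambda'}(k,k\otimes_{k[u_s]}M).
\]
All degrees on the left are $jp^{s+1}/2+O(1)$, and all degrees on the right are at most $jp^s/2+O(1)$. So these groups vanish for large $j$, and $M$ is free over $\Lambda$. Thus $M$ is projective over $U_{\alpha,r}$ for every root $\alpha$ of $X$. By the theorem of Cline, Parshall and Scott \cite{CPS}, this implies that $M$ is projective.

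We recall the argument for $B_rT$. Order $R^+=\{\beta_1,\dots,\beta_N\}$ so that for each $i$ some linear form $\ell_i$ vanishes on $\beta_i$ and is positive on all later roots. Put $U^i=U_{\beta_i}\cdots U_{\beta_N}$. If a $U^i_rT$-module is free over $U_{\beta_i,r}$ and over $U_r^{i+1}$, its part of lowest $\ell_i$-degree is free over $U_{\beta_i,r}$ and generates a free $U_r^i$-submodule. This submodule splits off, and induction applies.

(2) Otherwise the cone of $f$ would be projective by \eqref{eq:triangle} and (1), so $f$ would be an isomorphism.

(3) Let $X=B_rT$ and $p^{s+1}\alpha=(p^r-1)2\rho$. Since $2\rho\in\Z R$ and $\alpha$ belongs to a basis of $\Z R$, the number $p^r-1$ divides $p^{s+1}$. Hence $p^r=2$ and $\alpha=\rho$. The weight $\rho$ is a root only in type $A_2$.
\end{proof}

A function $g\colon\Theta\to\N_0$ on a component $\Theta$ of $\Gamma_s(X)$ is \emph{subadditive} if it is $\tau$-invariant and $2g(M)$ is at least the sum of its values on the non-projective summands of the middle term of the almost split sequence ending in $M$. Such a function is zero or everywhere positive. By \eqref{eq:triangle} and \eqref{eq:drift}, each $g_u=\dim K_u$ is subadditive, and one of them is positive by \ref{lem:detect}(1).

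By Riedtmann's theorem \cite{Rie}, $\Theta$ is covered by $\Z[\Delta]$ for a valued tree $\Delta$, its tree class. By \cite{HPR}, a valued tree with a positive subadditive function is a finite or infinite Dynkin diagram or a Euclidean diagram. As $k$ is algebraically closed, all valuations are symmetric. We obtain the following lemma.

\begin{lemma}\label{lem:HPR}
The tree class of $\Theta$ is finite, or it is $A_\infty$, $A_\infty^\infty$ or $D_\infty$.
\end{lemma}

\section{Components of arbitrary complexity}
Throughout this section, we exclude the case where $X=B_1T$, $p=2$ and $R$ has type $A_2$.

\begin{theorem}\label{thm:finite}
Let $J\subseteq X(T)$ be finite. Every component $\Theta$ of $\Gamma_s(X)$ contains only finitely many modules $M$ with $\supp(M)\subseteq J$.
\end{theorem}

\begin{proof}
Let $M\in\Theta$ and choose $u$ and $\lambda$ with $K_u(M)_\lambda\neq0$. By \eqref{eq:drift}, $\lambda+i\delta_u$ is a weight of $\tau^iM$ for all $i\in\Z$. Since $\delta_u\neq0$, no module in $\Theta$ is $\tau$-periodic, and each $\tau$-orbit contains only finitely many modules supported in $J$. We may therefore disregard finitely many orbits.

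By \ref{lem:HPR}, it remains to consider one ray of the tree class. The vertices over it can be labelled $M_{a,b}$, for integers $a\leq b$, so that $\tau M_{a,b}=M_{a-1,b-1}$ and there are almost split sequences
\begin{equation}\label{eq:mesh}
0\to M_{a,b}\to M_{a+1,b}\oplus M_{a,b+1}\oplus P\to M_{a+1,b+1}\to0\qquad(a<b)
\end{equation}
with $P$ projective or zero. The number $g_u(M_{a,b})$ is a concave function of $b-a$ with values in $\N_0$, so it is eventually affine. Hence there is $c\geq1$ such that, for $b-a\geq c$, every functor $K_u$ takes \eqref{eq:mesh} to a short exact sequence.

Choose an irreducible map $f_{-c}\colon M_{-c,0}\to M_{-c,1}$ and a root element $u$ such that $K_u(f_{-c})$ is not bijective. We define irreducible maps $f_a\colon M_{a,0}\to M_{a,1}$ for $a<-c$ recursively. The map $f_{a+1}$ can be taken as a component of the right-hand map of \eqref{eq:mesh} for $b=0$, and we let $f_a$ be the component $M_{a,0}\to M_{a,1}$ of the left-hand map. Applying $K_u$ gives a square which is both a pullback and a pushout. So the kernel and cokernel of $K_u(f_a)$, as graded spaces, do not depend on $a\leq -c$.

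One of them is nonzero. Thus there are $\lambda$ and $\varepsilon\in\{0,1\}$ with $K_u(M_{a,\varepsilon})_\lambda\neq0$ for all $a\leq-c$. By \eqref{eq:drift},
\[
\lambda+(\varepsilon-b)\delta_u\in\supp(M_{a,b})\qquad\text{whenever } b-a>c.
\]
Now start with an irreducible map $M_{0,c+1}\to M_{1,c+1}$ and complete to left-hand maps instead. The same argument gives $u'$, $\lambda'$ and $\varepsilon'$ with
\[
\lambda'+(\varepsilon'-a)\delta_{u'}\in\supp(M_{a,b})\qquad\text{whenever } b-a>c.
\]
So if $b-a>c$ and $\supp(M_{a,b})\subseteq J$, both $a$ and $b$ are bounded. The modules with $b-a\leq c$ form finitely many $\tau$-orbits.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $Z(\GL_n)\subseteq G\subseteq\GL_n$. Every component of $\Gamma_s(X)$ contains only finitely many polynomial modules.
\end{corollary}

\begin{proof}
The scalar matrices act on all modules of a component by the same character, its degree $d$ \cite[3.4]{Dre}. Every weight of a polynomial module of degree $d$ is a sum of $d$ weights of $k^n$, so \ref{thm:finite} applies.
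\end{proof}

\section{Weights of Heller shifts}
In Sections 3--5, let $X=G_rT$, so that $\tau=\Omega^2$. We denote by $\Pi(M)$ the convex hull of $\supp(M)$ in $X(T)\otimes\RR$. A linear form $\ell$ on this space is \emph{generic} if it is injective on $X(T)$. A generic form determines a system of positive roots, and each vertex of $\Pi(M)$ is the maximum of some generic form. Once a positive system is chosen, $\Zh(\lambda)=\Dist(G_r)\otimes_{\Dist(B_r)}k_\lambda$ denotes the baby Verma module. It is free of rank one over $\Dist(U_r^-)$.

\begin{lemma}\label{lem:verma}
Let $\ell$ be generic and positive on $R^+$. Suppose that $N$ is free over $U_r^-$ and that $\ell\leq\ell(\lambda)$ on $\supp(N)$. Then each nonzero $v\in N_\lambda$ generates a submodule isomorphic to $\Zh(\lambda)$.
\end{lemma}

\begin{proof}
The vector $v$ is fixed by $U_r$, so it generates a factor module of $\Zh(\lambda)$. It does not lie in the $U_r^-$-radical of $N$, so it belongs to a basis of $N$ over the local algebra $\Dist(U_r^-)$.
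\end{proof}

\begin{proposition}\label{prop:max}
Let $M\neq0$ have no projective summands, let $(P_j)_{j\geq0}$ be its minimal projective resolution and let $l\geq1$. Then
\[
\Pi(P_0\oplus\dots\oplus P_{l-1})=\Pi(M\oplus\Omega^lM),
\]
and no vertex of this polytope is a weight of $\Omega^jM$ for $0<j<l$.
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $\lambda$ be a vertex of the left-hand side. Choose a generic form having its maximum at $\lambda$, and use the corresponding positive system. Let $0<j<l$ and let $\partial\colon P_j\to P_{j-1}$ be the differential.

Suppose that $\partial v\neq0$ for some $v\in(P_j)_\lambda$. By \ref{lem:verma}, $v$ and $\partial v$ generate submodules of the same dimension. So $\partial$ is injective on some simple submodule of $P_j$, and therefore on its injective hull, which is a summand of $P_j$. This is impossible, since $\im\partial=\Omega^jM$ has no projective summands.

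Thus $(\Omega^jM)_\lambda=0$ for $0<j<l$. Each $P_j$ is an extension of $\Omega^jM$ by $\Omega^{j+1}M$, so $\lambda$ is a weight of $M$ or of $\Omega^lM$.
\end{proof}

\begin{corollary}\label{cor:mesh}
Let $0\to\tau M\to E\oplus P\to M\to0$ be almost split, where $P$ is projective or zero and $E$ has no projective summands. Then $\Pi(E)=\Pi(M\oplus\tau M)$.
\end{corollary}

\begin{proof}
Only the case $P\neq0$ needs proof. Then $M\cong P/\Soc P$, $\tau M\cong\Rad P$ and $E\cong\Rad P/\Soc P$ by \cite[V.5.5]{ARS}. The top of $P$ is isomorphic to $\Soc P\cong\Omega M$. Hence $M\oplus\tau M$ has the same weights as $E\oplus\Omega M$. By \ref{prop:max}, no vertex of $\Pi(M\oplus\tau M)$ is a weight of $\Omega M$.
\end{proof}

If $\Theta\cong\ZAinf$, we label all its vertices as in \eqref{eq:mesh}. The quasi-simple modules are the $N_a=M_{a,a}$, and we put $M_{a+1,a}=0$. The module $M_{a,b}$ has quasi-length $b-a+1$, and its \emph{wing} consists of the $M_{a',b'}$ with $a\leq a'\leq b'\leq b$. We do not assume that $\Theta$ is regular.

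\begin{proposition}\label{prop:wing}
Let $\Theta\cong\ZAinf$. Then $\Pi(M_{a,b})=\Pi(N_a\oplus N_b)$ for all $a\leq b$. If $C\subseteq X(T)\otimes\RR$ is bounded and convex, the set of modules in $\Theta$ supported in $C$ is empty or a wing.
\end{proposition}

\begin{proof}
We use induction on $b-a$. For $a<b$, \ref{cor:mesh} and \ref{prop:max} give
\[
\Pi(M_{a,b}\oplus M_{a+1,b-1})=\Pi(M_{a,b-1}\oplus M_{a+1,b})=\Pi(N_a\oplus N_b).
\]
If $M_{a+1,b-1}\neq0$, its polytope is $\Pi(N_{a+1}\oplus N_{b-1})$, which contains no vertex of $\Pi(N_a\oplus N_b)$ by \ref{prop:max}. So all these vertices are weights of $M_{a,b}$. This proves the formula.

The set of those $a$ with $\supp(N_a)\subseteq C$ is an interval by \ref{prop:max}, and it is finite by \ref{thm:finite}. If it is $\{a_0,\dots,b_0\}$, the formula shows that the modules supported in $C$ form the wing of $M_{a_0,b_0}$.
\end{proof}

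\section{Tree classes of components}
We call a block of $\m G_rT$ \emph{exceptional} if, for some positive system, it contains a module $\Zh(\lambda)$ of the following kind: there is a simple root $\alpha$, orthogonal to all other simple roots $\beta$, such that
\[
\langle\lambda+\rho,\alpha^\vee\rangle\in p^{r-1}\Z\setminus p^r\Z,\qquad\langle\lambda+\rho,\beta^\vee\rangle\in p^r\Z\quad(\beta\neq\alpha).
\]

The structure of these blocks is known. After a central isogeny, $G$ is a product $Z\times\SL_2\times G'$ with $Z$ a torus \cite[II.9.7]{Jan}, and the blocks of $\lambda$ for the factors $Z$ and $G'$ are semisimple \cite[II.11.8]{Jan}. By \cite[II.10.5]{Jan}, the functor $N\mapsto St_{r-1}\otimes N^{[r-1]}$ then identifies a non-semisimple block of $(\SL_2)_1T$ with the given block. Here $St_{r-1}$ is the Steinberg module and $N^{[r-1]}$ is the Frobenius twist.

The simple modules $L_j$ $(j\in\Z)$ of such a block have projective covers $Q_j$ with $\Rad Q_j/\Soc Q_j\cong L_{j-1}\oplus L_{j+1}$. So for every $p$, its non-projective indecomposables are zigzag string modules (compare \cite[Section 5]{Dre}). Those of even length lie in components of type $\ZAinf$. Those of odd length are the modules
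\begin{equation}\label{eq:strings}
V_{x,y}=\Omega^{(y-x)/2}L_{(x+y)/2}\qquad(x\equiv y \bmod 2).
\end{equation}
The composition factors of $V_{x,y}$ are the $L_j$ with $j$ between $x$ and $y$. These modules form two components of type $\ZAdinf$, one for each parity of $x$, with arrows $V_{x,y}\to V_{x+2,y}$ and $V_{x,y}\to V_{x,y-2}$.

\begin{lemma}\label{lem:cong}
Let $\beta$ be a simple root and $0\leq j<r$. If $\Zh(\lambda)$ is free over $k[u_{\beta,j}]$, then $p^{j+1}$ divides $\langle\lambda+\rho,\beta^\vee\rangle$.
\end{lemma}

\begin{proof}
Put $c=\langle\lambda,\beta^\vee\rangle$, $N=(p-1)p^j$ and $v_i=e_{-\beta}^{(i)}\otimes1$. The vector $v_i$ spans the weight space of weight $\lambda-i\beta$. For $0\leq i<p^j$, it is killed by $u_{\beta,j}$. By freeness, it lies in the image of $u_{\beta,j}^{p-1}$, which is a nonzero multiple of $e_\beta^{(N)}$.

Now $e_\beta^{(N)}v_{i+N}=\pm\binom{c-i}{N}v_i$. By Lucas' theorem, each of $c,c-1,\dots,c-p^j+1$ therefore has $p$-adic digit $p-1$ at $p^j$. This forces $c\equiv-1\bmod p^{j+1}$.
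\end{proof}

We call an irreducible map $f\colon A\to A'$ between non-projective indecomposables \emph{balanced} if $g(A)=g(A')$ for every subadditive function $g$ on its component. This property is preserved by $\tau$ and by the contravariant duality $(-)^o$, which fixes the simple modules.

For a module $Y$, put
\[
g_Y(M)=\sum_{i\in\Z}\dim\sHom(\Omega^iY,M).
\]
If this is finite for all $M$, then $g_Y$ is subadditive on every component.

\begin{lemma}\label{lem:balanced}
Let $0\to A\xrightarrow{f}A'\to W\to0$ be exact with $f$ balanced.
\begin{enumerate}[(1)]
\item The module $W$ is cyclic.
\item If $g_Y$ is finite and $g_Y(W)\neq0$, there are $i\in\Z$ and a surjection $\Omega^iY\to W$.
\item There is exactly one root element $u$ with $K_u(W)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is irreducible, $W$ is indecomposable and non-projective, and every non-surjective map to $W$ lifts to $A'$ \cite[V.5.6, V.5.7]{ARS}.

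(1) Choose $u$ with $K_u(W)\neq0$. As $g_u(A)=g_u(A')$, the map $K_u(A')\to K_u(W)$ in \eqref{eq:triangle} is not surjective. So there are $j\in\{1,p-1\}$ and a weight vector $w\in W$, killed by $u^j$, which has no preimage killed by $u^j$. The inclusion $\Dist(G_r)w\to W$ does not lift to $A'$, so it is surjective.

(2) Otherwise all maps $\Omega^iY\to W$ lift to $A'$. Then all connecting maps in the long exact sequence of stable homomorphisms vanish. This gives $g_Y(A')=g_Y(A)+g_Y(W)>g_Y(A)$, a contradiction.

(3) For each $i$, the stable map $\tau^if$ is represented by a balanced irreducible map \cite[X.1.3]{ARS}. This map is injective with cokernel $\tau^iW$, or surjective with kernel $\Omega\tau^iW$. By (1) and its dual, one of these two modules has dimension at most $\dim\Dist(G_r)$. Hence $\dim\tau^iW$ is bounded.

The weights of an indecomposable module are linked to each other by weights of $\Dist(G_r)$. So the diameter of $\supp(\tau^iW)$ is bounded as well. If $K_u(W)$ and $K_{u'}(W)$ are both nonzero, \eqref{eq:drift} now forces $\delta_u=\delta_{u'}$. Since $R$ is reduced, $u=u'$.
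\end{proof}

\begin{theorem}\label{thm:tree}
Let $\Theta$ be a component of $\Gamma_s(G_rT)$. If $\Theta$ contains a simple module of an exceptional block, then $\Theta\cong\ZAdinf$. In all other cases, $\Theta\cong\ZAinf$. In particular, if $R$ has no irreducible component of type $A_1$, all components have type $\ZAinf$.
\end{theorem}

\begin{proof}
We first show that the tree class $\Delta$ is infinite. Choose $u=u_{\alpha,s}$ with $g_u>0$ on $\Theta$, and a generic form $\ell$ with $\ell(\alpha)>0$. Put $h(M)=\max\ell(\supp M)$. For $M\in\Theta$, we have $h(\tau^iM)\to\infty$ as $i\to\infty$ by \eqref{eq:drift}, and \ref{prop:max} gives
\[
h(\tau^iM)<\max\{h(\tau^{i-1}M),h(\tau^{i+1}M)\}.
\]
Hence $h(\tau^iM)$ is eventually strictly increasing.

Call $M$ \emph{steep} if $h(M)>h(\tau^{-1}M)$. By \ref{cor:mesh}, a steep module $M$ has a successor $M'$ with $h(M')=h(M)$. Given $l$ and $M$, all vertices within $l$ steps of $\tau^iM$ are steep once $i$ is large. So there is a path $M_0\to\dots\to M_l$ of steep modules on which $h$ is constant. It satisfies $M_{j+2}\not\cong\tau^{-1}M_j$, and thus gives a walk of length $l$ without backtracking in $\Delta$. As $l$ is arbitrary, $\Delta$ is infinite.

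If $\Delta=A_\infty$, then $\Theta\cong\ZAinf$ because there are no $\tau$-periodic modules. By \ref{lem:HPR}, we may thus assume that $\Delta$ is $A_\infty^\infty$ or $D_\infty$. It suffices to show that the block of $\Theta$ is exceptional.

On these two trees, every subadditive function is constant along the infinite arms \cite{HPR}. So $\Theta$ contains a balanced irreducible map. After applying $(-)^o$ if necessary, we may assume that this map is injective. Let $W$ be its cokernel, and let $u_{\alpha,s}$ now denote the root element given by \ref{lem:balanced}(3).

Choose the positive system so that $\alpha$ is dominant, and a generic form $\ell$ positive on $R^+$. By \ref{lem:detect}(1) for the opposite Borel subgroup, $W$ is free over $U_r^-$. Let $\lambda$ be the $\ell$-maximal weight of $W$ and put $Y=\Zh(\lambda)$. By \ref{lem:verma}, there is an embedding $Y\to W$. It does not factor through a projective module, since otherwise it would extend to an embedding of the injective hull of $Y$ into $W$. Thus $g_Y(W)\neq0$.

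We claim that $W\cong Y$. Let $\eta>0$ be the minimum of $\ell$ on $R^+$. The Heller shifts $\Omega^ik_\lambda$ in $\m B_rT$ satisfy
\[
\ell\geq\ell(\lambda)+i\eta\ \text{ on }\supp(\Omega^ik_\lambda)\ \ (i>0),\qquad
\ell\leq\ell(\lambda)+i\eta\ \text{ on }\supp(\Omega^ik_\lambda)\ \ (i<0).
\]
The functor $\Dist(G_r)\otimes_{\Dist(B_r)}-$ is exact and preserves projectives. So $\Omega^iY$ is a summand of the module induced from $\Omega^ik_\lambda$, with projective complement. By Frobenius reciprocity, $\mathrm{Hom}(\Omega^iY,M)=0$ for each $M$ and $|i|$ large, so $g_Y$ is finite. Now \ref{lem:balanced}(2) gives a surjection $\Omega^iY\to W$ for some $i$. For $i>0$, we have $\mathrm{Hom}(\Omega^iY,W)=0$ by the choice of $\lambda$. For $i<0$, $\lambda$ is not a weight of $\Omega^iY$. Hence $i=0$, and comparing dimensions proves the claim.

Thus $\Zh(\lambda)$ is free over $k[u]$ for all root elements $u\neq u_{\alpha,s}$. By \ref{lem:cong}, $p^r$ divides $\langle\lambda+\rho,\beta^\vee\rangle$ for each simple root $\beta$ with $(\beta,r-1)\neq(\alpha,s)$. If this held for all simple roots, $\Zh(\lambda)$ would be projective by \cite[II.11.8]{Jan}. So $\alpha$ is simple, $s=r-1$, and $p^r$ does not divide $\langle\lambda+\rho,\alpha^\vee\rangle$. For $r\geq2$, \ref{lem:cong} with $j=r-2$ shows that $p^{r-1}$ divides it. Finally, a dominant simple root is orthogonal to all other simple roots. The block is therefore exceptional.
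\end{proof}

\section{The case $G=\GL_n$}
Let $G=\GL_n$ with $n\geq2$, and let $T$ and $B$ be the groups of diagonal and upper triangular matrices. We write $\epsilon_1,\dots,\epsilon_n$ for the standard basis of $X(T)=\Z^n$. By Jantzen's theorem \cite[Appendix]{Nak}, a $G_rT$-module is polynomial iff its weights lie in $\N_0^n$. In degree $d$, this means that they lie in a fixed simplex. For a component $\Theta$ of $\Gamma_s(G_rT)$, let $m(\Theta)$ be the largest number of polynomial modules in one of its $\tau$-orbits.

\begin{theorem}\label{thm:shape}
Suppose that $m=m(\Theta)\geq1$. Then one of the following holds.
\begin{enumerate}[(1)]
\item $\Theta\cong\ZAinf$, and its polynomial part is the wing of a unique module, of quasi-length $m$. It has $\binom{m+1}{2}$ vertices.
\item $n=2$, $\Theta\cong\ZAdinf$, and its polynomial part is a square with $m^2$ vertices.
\end{enumerate}
\end{theorem}

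\begin{proof}
If $\Theta\cong\ZAinf$, apply \ref{prop:wing}. Otherwise, \ref{thm:tree} shows that $n=2$ and that $\Theta$ consists of the modules \eqref{eq:strings} with $x$ and $y$ of a fixed parity. The weights of the $L_j$ form consecutive strings on a line, so the polynomial $L_j$ are indexed by a finite interval. Let $I$ be the set of its elements of the given parity. Then $V_{x,y}$ is polynomial iff $(x,y)\in I\times I$. As $\tau V_{x,y}=V_{x-2,y+2}$, we have $m=|I|$.
\end{proof}

For $p\geq3$, the squares in (2) were found in \cite[5.4, 5.11]{Dre}. We now bound $m(\Theta)$. Put $q=p^r-1$ and $d_0=q\binom n2$.

\begin{theorem}\label{thm:bound}
If $\Theta$ has degree $d$, then $m(\Theta)\leq1+\lceil\max(0,d-d_0)/p\rceil$.
\end{theorem}

\begin{proof}
Let $m=m(\Theta)\geq2$. We have to show that $d-d_0\geq(m-2)p+1$. By \ref{prop:max}, there is $M\in\Theta$ such that $M$ and $\tau^{m-1}M$ are polynomial, and then so are the terms $P_0,\dots,P_{2m-3}$ of the minimal projective resolution of $M$. After twisting by a permutation matrix, we may assume that $K_u(M)\neq0$ for $u=u_{\epsilon_1-\epsilon_2,s}$ and some $s$.

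Let $\Lambda\subseteq\Dist(U_r)$ be generated by the $u_{\epsilon_1-\epsilon_j,t}$ with $2\leq j\leq n$ and $0\leq t<r$. It is a truncated polynomial ring in these elements. We grade everything by the first coordinate of the weights. Then $\Lambda$ is positively graded, and we write $\langle c\rangle$ for the shift raising degrees by $c$.

A polynomial projective module $P$ of degree $d$ is free over $\Dist(U_r)$ on weight vectors. If $\mu$ is the weight of a basis vector, then $\mu+q\sum_{i<j}(\epsilon_i-\epsilon_j)$ is a weight of $P$ for each fixed $j$. Hence $\mu_j\geq(j-1)q$ for all $j$, which gives $0\leq\mu_1\leq d-d_0$. Moreover, $\Dist(U_r)$ is free over $\Lambda$ on elements of degree zero. So $P$ is generated over $\Lambda$ in degrees between $0$ and $d-d_0$.

The minimal graded $\Lambda$-free resolution $(F_j)$ of $M$ is a summand of $(P_j)$. Thus $F_0,\dots,F_{2m-3}$ are also generated in these degrees. The module $N=\ker(F_0\to M)\subseteq\Rad F_0$ lives in degrees $\geq1$, and it is not free over $k[u]$.

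We now use a cohomology operator in the sense of \cite{Eis}. Give $\Lambda$ the Hopf algebra structure in which its generators are primitive, and consider the exact sequence of graded $\Lambda$-modules
\[
0\to k\langle p^{s+1}\rangle\to k[u]\langle p^s\rangle\xrightarrow{\,u\,}k[u]\to k\to0,
\]
on which the other generators act as zero. Its $i$-th Yoneda power, tensored with $N$, gives a class of degree zero in $\mathrm{Ext}_\Lambda^{2i}(N,N\langle ip^{s+1}\rangle)$. Over $k[u]$, the middle terms become free, so the class restricts to a stable isomorphism $\Omega^{2i}N\to N\langle ip^{s+1}\rangle$. It is therefore nonzero, and there is a nonzero graded map $F_{2i+1}\to N\langle ip^{s+1}\rangle$. Hence $F_{2i+1}$ has a generator of degree at least $1+ip$. Taking $i=m-2$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $r\geq1$ and $d\geq0$.
\begin{enumerate}[(1)]
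\item Let $n=2$, and let $d$ be even if $p=2$. Then equality holds in \ref{thm:bound} for some component of degree $d$.
\item Let $n\geq3$ and $d\geq2d_0$. Then $m(\Theta)\geq1+\lfloor(d-2d_0)/p\rfloor$ for some component of degree $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $d\equiv-1\bmod p$, then $p\geq3$ and the bound is the same for $d$ and $d-2$. Tensoring with $\det$, we may thus assume $d\not\equiv-1\bmod p$. Let $S^c$ be the $c$-th symmetric power of $k^2$. For $d\leq d_0$, it suffices to note that $S^d$ is not projective, as its dimension is prime to $p$.

For $d>d_0$, write $d=p^r-p+sp+a$ with $s\geq1$ and $0\leq a\leq p-2$. The bound is then $s+1$. The $G$-module $S^{sp-1}\cong St_1\otimes(S^{s-1})^{[1]}$ is projective over $G_1$ \cite[II.3.19]{Jan}. Its tensor product with $S^{a+1}$ has a filtration with factors $S^{sp+a-2j}\otimes\det^j$ for $0\leq j\leq a+1$. Only the factors with $j=0$ and $j=a+1$ lie in the linkage class of $S^{sp+a}$. This gives the known exact sequence of $G$-modules
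\[
0\to S^{(s-1)p+(p-2-a)}\otimes{\det}^{a+1}\to Q\to S^{sp+a}\to0,
\]
with $Q$ projective over $G_1$.

After $s$ such steps, the left-hand term is simple, hence self-dual under $(-)^o$. Splicing with the dual sequence yields an exact sequence of $G$-modules
\[
0\to(S^{sp+a})^o\to Q_{2s-1}\to\dots\to Q_0\to S^{sp+a}\to0
\]
with all $Q_j$ projective over $G_1$. We tensor it with $(S^{p^{r-1}-1})^{[1]}$, the Steinberg module of $G_r/G_1$. The middle terms become projective over $G_r$, and the end terms become polynomial of degree $d$.

The right-hand term is not free over $k[u_{\alpha,0}]$, where $\alpha=\epsilon_1-\epsilon_2$, because $p\nmid sp+a+1$ and $u_{\alpha,0}$ kills the Frobenius twist. If $M$ is one of its non-projective indecomposable summands, then $M$ and $\tau^sM$ are polynomial. By \ref{prop:max}, so are all $\tau^iM$ with $0\leq i\leq s$.

(2) Let $\alpha=\epsilon_1-\epsilon_2$ and $Y_\mu=\Dist(G_r)\otimes_{\Dist(U_{\alpha,1}T_r)}k_\mu$. Induction is exact and preserves projectives, so $\Omega^2Y_\mu$ is stably isomorphic to $Y_{\mu+p\alpha}$. By the PBW theorem, $Y_\mu$ is polynomial if all coordinates of $\mu$ are at least $c=(n-1)q$.

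Write $d-2d_0=yp+x$ with $0\leq x<p$, and put $\mu=(c,\dots,c)+yp\epsilon_2+x\epsilon_3$. This weight has degree $d$. With $E=k^n$, the module $k_\mu$ is a summand of the restriction of
\[
N={\det}^c\otimes(E^{[1]})^{\otimes y}\otimes E^{\otimes x}
\]
to $U_{\alpha,1}T$. By Frobenius reciprocity, $\sHom(Y_\mu,N)\neq0$, so $Y_\mu$ has a non-projective indecomposable summand $M$. For $0\leq i\leq y$, the module $\tau^iM$ is a summand of the polynomial module $Y_{\mu+ip\alpha}$.
\end{proof}

\section{Polynomial representations of $B_rT$}
We close with two examples for the group $B\subseteq\GL_3$ of upper triangular matrices and $r=1$. Here, too, a module is polynomial iff its weights lie in $\N_0^3$ \cite[3.5]{Dre}. Put $\theta=\epsilon_1-\epsilon_3=\rho$, so that $\nu=-2(p-1)\theta$. The first example shows that the exception in \ref{cor:finite} is needed.

\begin{proposition}
For $p=2$, the quiver $\Gamma_s(B_1T)$ has an infinite component consisting of polynomial modules of degree $2$.
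\end{proposition}

\begin{proof}
Let $P$ be the projective cover of $k_{(0,1,1)}$. The element $e_\theta$ is central in $\Dist(U_1)$ and has square zero. The module $Y=P/e_\theta P$ is indecomposable and non-projective, and its support is
\[
J=\{(0,1,1),(1,0,1),(0,2,0),(1,1,0)\}.
\]
We have $\Omega Y=e_\theta P\cong Y[\theta]$, so $\tau Y\cong Y[2\theta+\nu]=Y$.

The property that a whole $\tau$-orbit is supported in $J$ passes to the summands of the middle terms of almost split sequences. So it holds throughout the component $\Theta$ of $Y$. An indecomposable projective module has seven distinct weights, so no such middle term has a projective summand. The restriction of $\Theta$ to $U_1$ is therefore a component of the Auslander-Reiten quiver of $\Dist(U_1)$ without projective vertices. It is infinite by Auslander's theorem \cite[VI.1.4]{ARS}.
\end{proof}

The second example shows that \ref{thm:shape} has no analogue for $B_rT$, since a wing meets each $\tau$-orbit in an interval.

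\begin{proposition}
For $p\geq3$, there is a non-projective indecomposable $B_1T$-module $M$ such that $M$ and $\tau^{-2}M$ are polynomial, but $\tau^{-1}M$ is not.
\end{proposition}

\begin{proof}
Let $\Lambda=k[e_{\epsilon_1-\epsilon_2},e_\theta]$, and grade by the first coordinate. Then $\Lambda$ is a truncated polynomial ring with two generators of degree $1$ and socle in degree $w=2p-2$. Let $M=\Dist(U_1)\otimes_\Lambda k_{(0,c,c)}$. It has simple top and dimension $p$, and it lives in degree $0$.

Induction takes a minimal complete resolution over $\Lambda$ to a minimal one over $\Dist(U_1)$, and $\Dist(U_1)$ is free over $\Lambda$ on elements of degree $0$. Hence $\Omega^{-i}M$ has the same lowest degree as $\Omega_\Lambda^{-i}k\cong(\Omega_\Lambda^ik)^*$. For $i\geq1$, this degree is $-w-t_{i-1}$, where $t_j$ is the highest degree in $\Tor_j^\Lambda(k,k)$. The K\"unneth formula gives $t_1=1$ and $t_3=p+1$.

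The first coordinate of $-\nu$ is $w$. So $\tau^{-1}M$ has lowest degree $-1$, while $\tau^{-2}M$ has lowest degree $w-p-1=p-3\geq0$. For large $c$, the other two coordinates of all weights of $M$ and $\tau^{-2}M$ are non-negative.
\end{proof}

\end{document}
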